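\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathscr H}
\newcommand{\m}{\mathsf m}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}
\title[Sharp multilinear estimates for rough metrics]{Sharp Multilinear Estimates for Spectral Clusters of Rough Metrics and for Oscillatory Integrals}
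\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the largest possible $L^p$ norm of a product of $k$ spectral clusters, up to constants, for all $0<p\le\infty$ and all frequencies, on every closed manifold with a $C^{1,1}$ metric. This extends a theorem of Gan--Zhang--Zhu, which assumes a smooth metric and $p\ge1$ and was shown to be sharp on the sphere. The regularity cannot be lowered in the H\"older scale. The main step is a log-free bilinear $L^2$ estimate in three dimensions, with the optimal exponent $2/(2+s)$ for $C^s$ metrics, $1\le s\le2$. At $s=1$ it removes the logarithm from an estimate of Blair--Smith--Sogge. For Carleson--Sj\"olin operators we find the exact logarithmic factor for every $p$ and every configuration of frequencies.
\end{abstract}
\maketitle

\section{Introduction}

A product of eigenfunctions with very different frequencies is often much smaller than the linear $L^p$ bounds suggest. Gan, Zhang and Zhu \cite{GZZ} recently found the sharp bounds for such products on smooth closed manifolds when $p\ge1$. Their main step removes a logarithm in dimension three, using a parametrix built from the distance function. In this paper we remove the logarithm by a different mechanism, which works down to the lowest H\"older regularity at which the estimates can hold. We also cover all $0<p\le\infty$ and show that every manifold saturates the bounds.

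Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge2$, and put $d=n-1$. The metric is of class $C^s$ with $1\le s\le2$, where \emph{$C^1$ stands for Lipschitz and $C^2$ stands for $C^{1,1}$}. Fix a Borel function $\chi$ with $|\chi(\tau)|\le C_N(1+|\tau|)^{-N}$ for all $N$, and write
\[
\chi_\la=\chi(\sqrt{-\Delta}-\la),\qquad \la\ge1 .
\]
Both Schwartz functions and indicators of bounded intervals are allowed.

We also study \emph{Carleson--Sj\"olin operators}
\[
T_\la f(x)=\la^{d/2}\int_{\R^d}e^{i\la\phi(x,\xi)}a(x,\xi)f(\xi)\,d\xi,\qquad x\in\R^n .
\]
Here $a\in C_0^\infty$, the phase $\phi$ is smooth and real, and on $\supp a$ each map $\xi\mapsto\nabla_x\phi(x,\xi)$ is an immersion with nonzero Gaussian curvature.

\subsection{Main results}
We begin with the three-dimensional endpoint.

\begin{theorem}[Bilinear estimates]\label{thm1}
Let $n=3$ and $g\in C^s$, $1\le s\le2$. For $1\le\la\le\mu$,
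\begin{equation}\label{bil}
\|\chi_\la f_1\,\chi_\mu f_2\|_{L^2(M)}\ls\la^{\frac2{2+s}}\|f_1\|_2\|f_2\|_2 .
\end{equation}
For each $s$ there is a $C^s$ metric for which this is sharp.
\end{theorem}

Thus the bound is $\la^{1/2}$ for $C^{1,1}$ metrics and $\la^{2/3}$ for Lipschitz metrics. The double of a smooth compact manifold with boundary has a Lipschitz metric. By odd or even reflection, the bound $\la^{2/3}$ therefore holds for Dirichlet and Neumann clusters as well.

One formula describes all the multilinear exponents. Let
\[
\A=\{(\alpha,\beta)\in[0,\tfrac12]^2:\ 2\alpha+d\beta\le d/2\}.
\]
For $k\ge1$, $0<p\le\infty$ and $1\le\la_1\le\dots\le\la_k$, define
\begin{equation}\label{E0}
\E_0=\min\Big\{\prod_{j=1}^k\la_j^{\frac d2-\alpha_j-d\beta_j}:\ (\alpha_j,\beta_j)\in\A,\quad\sum_j\alpha_j\le\frac1p,\quad\sum_j\beta_j\le\frac1p\Big\}.
\end{equation}
For $p\ge1$ this is, up to constants, the power expression listed case by case in \cite{GZZ}. In low dimensions the minimum is explicit. Let $\Pi(u)=\prod_j\la_j^{\min\{1,(k+1-j-u)_+\}}$, the product of the frequencies with the largest $u$ of them removed. Then
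\begin{equation}\label{explicit}
\E_0=\big(\Pi(2/p)\,\Pi(6/p)\big)^{1/4}\quad(n=2),\qquad
\E_0=\big(\Pi(2/p)\,\Pi(4/p)\big)^{1/2}\quad(n=3).
\end{equation}

\begin{theorem}[Multilinear spectral cluster estimates]\label{thm2}
Let $n\ge2$, $g\in C^{1,1}$, $k\ge1$ and $0<p\le\infty$. For $1\le\la_1\le\dots\le\la_k$,
\begin{equation}\label{multi}
\Big\|\prod_{j=1}^k\chi_{\la_j}f_j\Big\|_{L^p(M)}\ls\E_0\prod_{j=1}^k\|f_j\|_2 .
\end{equation}
There is $C_0=C_0(M,g,k)$ such that, if $|\chi|$ is bounded below on $[-C_0,C_0]$, the best constant in \eqref{multi} is comparable to $\E_0$ for every choice of the frequencies. For each $n\ge2$ and $s<2$, the estimate \eqref{multi} fails for some $C^s$ metric and some $k,p$.
\end{theorem}

Some condition on $\chi$ is needed for the lower bound, since a short window may contain no eigenvalue.

General oscillatory integrals do lose logarithms when $n=3$. To describe them, set $\la_j=1$ for $j\le0$ and
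\[
j_-=k-\lfloor4/p\rfloor,\qquad j_+=k+1-\lceil2/p\rceil,\qquad J=\{j\ge1:\ j_-<j<j_+\}.
\]
When $J$ is nonempty, write $\la_\pm=\la_{j_\pm}$.

\begin{theorem}[Multilinear oscillatory integral estimates]\label{thm3}
Let $n\ge2$, $k\ge1$, $0<p\le\infty$ and $1\le\la_1\le\dots\le\la_k$. For Carleson--Sj\"olin operators $T^{(1)},\dots,T^{(k)}$,
\[
\Big\|\prod_{j=1}^kT^{(j)}_{\la_j}f_j\Big\|_{L^p(\R^n)}\ls\E\prod_{j=1}^k\|f_j\|_2,
\]
where $\E=\E_0$ if $n\ne3$, and
\begin{equation}\label{logs}
\E=\E_0\prod_{j\in J}\Big(1+\log\min\Big\{\frac{\la_j}{\la_-},\frac{\la_+}{\la_j}\Big\}\Big)^{1/2}\qquad\text{if }n=3.
\end{equation}
In each dimension there is one phase for which this is sharp for every choice of the frequencies.
\end{theorem}

For example, when $n=3$ and $k=p=2$, the sharp bound is $\la^{1/2}(1+\log\min\{\la,\mu/\la\})^{1/2}$.

\subsection{Background and relation to earlier work}
The case $k=1$ of \eqref{multi} is due to Sogge \cite{Sogge} for smooth metrics and to Smith \cite{Smith} for $C^{1,1}$ metrics. Smith--Sogge \cite{SS} showed that it fails at lower regularity, and our example in Section~\ref{sec:rough} is a version of theirs. Burq--G\'erard--Tzvetkov \cite{BGT1,BGT2} proved bilinear and trilinear $L^2$ estimates, with a factor $\sqrt{\log\la}$ when $n=3$. Guo--Han--Tacy \cite{GHT} treated the bilinear problem for $p>2$.

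The closest work is \cite{GZZ}. It proves \eqref{multi} for smooth $g$ and $p\ge1$, with sharpness on the round sphere. As recorded there, Deng--Zhang--Zhao had earlier obtained the endpoint on $S^3$. It also proves Theorem~\ref{thm3} for $p\ge1$ with the larger factors $\sqrt{\log\la_j}$, $j\in J$, and shows that these are attained in certain frequency regimes. We take several ideas from that paper: the combination of Strichartz estimates with the mixed H\"older inequality, the packet profiles and the hyperbolic example behind the lower bounds, and the use of the squared length of the relative frequency as a variable.

For Lipschitz metrics and manifolds with boundary, Blair--Smith--Sogge \cite{BSS} proved the bound $\la^{2/3}$ with an additional logarithm. The case $\la=\mu$ of \eqref{bil} is the $L^4$ bound of Smith \cite{Smith,Smith2}. We do not claim that $2/3$ is optimal for smooth boundaries, where the linear bounds are better than for general Lipschitz metrics \cite{GaoZZ}. For $s<2$ we also leave the other values of $(n,k,p)$ untreated.

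Similar endpoint logarithms were removed by Smith--Zworski \cite{SZ} for pointwise bounds on two-dimensional quasimodes, and by Chen--Sogge \cite{CS} for restriction to geodesics in smooth three-manifolds. Theorem~\ref{thm:trace} below is an operator-valued relative of the first result. Wang--Zhang \cite{WZ} showed that the log-free restriction estimate fails for general smooth curves.

\subsection{Log-free estimates without a parametrix}
After microlocalization, the two clusters become solutions $U(t,z)$ and $V(t,z)$ of first-order evolution equations, with $z\in\R^2$. Their product is the trace on $\{z=z'\}$ of the two-particle function $U(t,z)V(t,z')$. We give the particles masses $\la$ and $\mu$ and pass to center-of-mass coordinates. The relative position then obeys a two-dimensional equation whose coefficients are operators in the remaining variables. Its natural scale is set by the reduced mass $\la\mu/(\la+\mu)\approx\la$. Since both particles follow the same flow, the relative Hamiltonian has bounded gradient at the origin after rescaling.

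The trace is estimated by two positive commutators. The first is an interaction Morawetz estimate, in the spirit of \cite{PV}, which gains half a derivative near the diagonal. The second uses the Hilbert transform in the relative energy, in the spirit of Kato's theory of smooth operators \cite{Kato}. It handles all angles between the two waves at once, so no sum over scales occurs.

\subsection{Paper structure}
Section~\ref{sec2} proves the trace estimate. Section~\ref{sec3} reduces spectral clusters to evolution equations, and Section~\ref{sec4} proves \eqref{bil}. Section~\ref{sec5} contains the multilinear upper bounds. Section~\ref{sec6} constructs packets on an arbitrary manifold, and Section~\ref{sec7} proves all the lower bounds.

\subsection{Notation}
Implicit constants may depend on $M,g,\chi,k,p$ and on the phases and amplitudes, but never on the frequencies. We write $\jb x=(1+|x|^2)^{1/2}$ and $D=-i\partial$, and $O(c)$ also denotes an operator of norm $\ls c$. In coordinates $(t,z)\in\R\times\R^d$, the norm of $L^{1/\alpha}_tL^{1/\beta}_z$ is written $\|\cdot\|_{\alpha,\beta}$.

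\section{An operator-valued trace estimate}\label{sec2}

\subsection{Weyl calculus}
For $X=(y,\eta)\in\R^d\times\R^d$ put
\[
\varphi_X(v)=\pi^{-d/4}e^{i\eta\cdot(v-y)-|v-y|^2/2},\qquad WF(X)=(2\pi)^{-d/2}\int F\,\overline{\varphi_X}\,dv .
\]
In this section $d=2$, and functions take values in a separable Hilbert space $\HH$. The map $W$ is an $L^2$ isometry, and $\|\jb\eta^\sigma WF\|_2\approx\|\jb D^\sigma F\|_2$.

A \emph{weight} $\m$ is a product of real powers of $\jb y$, $\jb\eta$ and $\jb X$. The class $S(\m)$ consists of the symbols $a(X)$, with values in the bounded operators on $\HH$, such that $\|\partial^\gamma a\|\le C_\gamma\m$ for all $\gamma$. Let $\#$ be the Weyl product and $\{a,a'\}=\nabla_\eta a\cdot\nabla_ya'-\nabla_ya\cdot\nabla_\eta a'$. We use three standard facts; see \cite[Chapters 4 and 13]{Z}.
\begin{enumerate}[(W1)]
\item If $a\in S(\m)$, then $\|\m'\,Wa^wF\|_2\ls\|\m\m'\,WF\|_2$ for every weight $\m'$. This is Schur's test applied to the bound $\|\langle a^w\varphi_X,\varphi_{X'}\rangle\|\ls_N\m(X)\jb{X-X'}^{-N}$.
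\item Let one of $a,a'$ be scalar. If $\nabla a\in S(\m)$ and $\nabla a'\in S(\m')$, then $a\#a'-aa'\in S(\m\m')$. If $\nabla^2a\in S(\m)$ and $\nabla^2a'\in S(\m')$, then $a\#a'-aa'-\frac1{2i}\{a,a'\}\in S(\m\m')$.
\item $W^*aW=(a*\mathsf g)^w$, where $\mathsf g(X)=\pi^{-2}e^{-|X|^2}$.
\end{enumerate}
The kernel bound in (W1), and (W2) and (W3), follow from their scalar versions by testing against unit vectors of $\HH$.

\begin{theorem}[Trace estimate]\label{thm:trace}
Let $\LL$ be self-adjoint on $\HH$ and let $\Lambda\ge1$. Let $H(y,\eta)$ be a smooth function on $\R^2\times\R^2$, with values in the bounded self-adjoint operators on $\HH$, such that
\begin{align}
&\|\nabla H(0,0)\|\le C,\qquad\|\partial^\gamma H\|\le C_\gamma\quad(|\gamma|\ge2),\label{H1}\\
&(\omega\cdot\nabla_\eta)^2H\ge c_0>0\quad(\omega\in S^1),\label{H2}\\
&\|\partial_\eta^\gamma H\|\le C\Lambda^{2-|\gamma|}\quad(|\gamma|=3,4).\label{H3}
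\end{align}
If $F\in\mathcal S(\R^2;\Dom\LL)$ and $\widehat F$ is supported in $|\eta|\le2\Lambda$, then
\[
\|F(0)\|_\HH\ls\N:=\|F\|_2+\|(\LL+H^w)F\|_2 .
\]
The constant depends only on $c_0$, $C$ and the $C_\gamma$.
\end{theorem}

We absorb $H(0,0)$ into $\LL$, so that $H(0,0)=0$. By \eqref{H1}, $\nabla H\in S(\jb X)$.

\subsection{A Morawetz estimate}
\begin{lemma}\label{lem:mor}
Under the hypotheses of Theorem~\ref{thm:trace}, $\|\jb\eta^{1/2}\jb y^{-1}WF\|_2\ls\N$.
\end{lemma}

\begin{proof}
For $\omega\in S^1$, \eqref{H1} and \eqref{H2} give $\omega\cdot\nabla_\eta H(0,\jb X\omega)\ge c_0\jb X-C$. Since $\nabla H$ is Lipschitz, there is $\delta>0$ such that
\begin{equation}\label{cone}
\omega\cdot\nabla_\eta H(X)\ge\tfrac12c_0\jb X-C\qquad\text{if }\ |X/\jb X-(0,\omega)|<2\delta .
\end{equation}
Take $0\le\psi\in C_0^\infty(B(0,2\delta))$ equal to one on $B(0,\delta)$, and put $\psi_\omega(X)=\psi(X/\jb X-(0,\omega))$. Let $\omega$ run over a finite $\delta/2$-net of $S^1$, and define the scalar symbol
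\[
a(X)=\sum_\omega\psi_\omega(X)\arctan(\omega\cdot y)\in S(1).
\]
Since $|\nabla\psi_\omega|\ls\jb X^{-1}$, the brackets $\{H,\psi_\omega\}$ are bounded. Hence \eqref{cone} gives
\[
\{H,a\}\ge\tfrac12c_0\jb X\sum_\omega\psi_\omega\jb{\omega\cdot y}^{-2}-C .
\]
If $|\eta|/\jb y$ is sufficiently large, some $\psi_\omega(X)$ equals one. Otherwise $\jb\eta\jb y^{-2}$ is bounded. In both cases
\begin{equation}\label{escape}
\{H,a\}\ge c\jb\eta\jb y^{-2}-C .
\end{equation}

Let $\mathcal M=W^*aW=(a*\mathsf g)^w$. By (W1) and (W2), $i[H^w,\mathcal M]=\{H,a*\mathsf g\}^w+O(1)$. The difference $\{H,a*\mathsf g\}-\{H,a\}*\mathsf g$ is an integral against $\mathsf g(X')\,dX'$ of products of components of $\nabla H(X)-\nabla H(X-X')$ and $\nabla a(X-X')$. It lies in $S(1)$ by \eqref{H1}. Therefore
\[
i[H^w,\mathcal M]=W^*\{H,a\}W+O(1).
\]
The operator $\mathcal M$ is bounded, self-adjoint and commutes with $\LL$. It follows that
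\[
\langle i[H^w,\mathcal M]F,F\rangle=2\operatorname{Im}\langle(\LL+H^w)F,\mathcal MF\rangle\ls\N^2 .
\]
Now use \eqref{escape}.
\end{proof}

\subsection{Integration in the energy variable}
\begin{lemma}\label{lem:energy}
Let $A(e)$, $0\le e\le9\Lambda^2$, be bounded self-adjoint operators, of class $C^1$ on this interval and $C^3$ for $e>0$. Assume that
\[
A'\ge c>0,\qquad\|A''\|\ls\Lambda^{-1}e^{-1/2},\qquad\|A'''\|\ls\Lambda^{-1}e^{-3/2}.
\]
Then every continuous $G:[0,9\Lambda^2]\to\Dom\LL$ satisfies
\[
\Big\|\int G\,de\Big\|^2\ls\mathcal R:=\int\Big(\jb e^{1/2}\|G(e)\|^2+\jb e^{-1/2}\|(\LL+A(e))G(e)\|^2\Big)de .
\]
\end{lemma}

\begin{proof}
Put $f=(\LL+A)G$ and $K(e,e')=\int_0^1A'(\vartheta e+(1-\vartheta)e')\,d\vartheta$. Since $\LL$ is symmetric,
\[
\langle K(e,e')G(e),G(e')\rangle=\frac{\langle f(e),G(e')\rangle-\langle G(e),f(e')\rangle}{e-e'} .
\]
The weight $\jb e^{1/2}$ belongs to the Muckenhoupt class $A_2$. The truncated Hilbert transforms are therefore uniformly bounded on $L^2(\jb e^{1/2}de)$ \cite{HMW}, and so also on its $\HH$-valued version. For every subinterval $I$ this gives
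\begin{equation}\label{hilbert}
\Big|\iint_{I\times I}\langle K(e,e')G(e),G(e')\rangle\,de\,de'\Big|\ls\mathcal R .
\end{equation}
Differentiating the integral that defines $K$, we find
\[
\|\partial_eK\|\ls\Lambda^{-1}e^{-1/2},\qquad\|\partial_{e'}K\|\ls\Lambda^{-1}e'^{-1/2},\qquad\|\partial_e\partial_{e'}K\|\ls\Lambda^{-1}(ee')^{-3/4}.
\]
For the last bound we used $\vartheta e+(1-\vartheta)e'\ge(\vartheta(1-\vartheta)ee')^{1/2}$.

Divide $[0,9\Lambda^2]$ into $O(1/\delta)$ intervals of length at most $\delta\Lambda^2$. Fix one of them, with left endpoint $e_0$, and put $\widetilde G(e)=\int_{e_0}^eG$. Choose $e_1$ in this interval where $\|\widetilde G\|$ is largest. Take $I=[e_0,e_1]$ in \eqref{hilbert} and integrate by parts in both variables. The double integral becomes
\[
\langle A'(e_1)\widetilde G(e_1),\widetilde G(e_1)\rangle+O\big(\delta^{1/2}\|\widetilde G(e_1)\|^2\big).
\]
For a small fixed $\delta$ we conclude that $\|\widetilde G(e_1)\|^2\ls\mathcal R$. Summing over the intervals proves the lemma.
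\end{proof}

\subsection{Proof of Theorem~\ref{thm:trace}}
Choose $\varrho\in\mathcal S(\R^2)$ with $\varrho(0)=1$ and $\supp\widehat\varrho\subset B(0,1)$. Put
\[
G=\varrho F,\qquad H_0(\eta)=H(0,\eta)-\eta\cdot\nabla_\eta H(0,0).
\]
Then
\[
(\LL+H_0(D))G=\varrho(\LL+H^w)F+R^wF,\qquad R=H_0\#\varrho-\varrho\#H .
\]
By \eqref{H1}, we have $H-H_0\in S(\jb y\jb X)$ and $\nabla H,\nabla H_0\in S(\jb X)$. Since $\varrho$ decays rapidly, (W2) gives $R\in S(\jb\eta\jb y^{-1})$. Lemma~\ref{lem:mor} and (W1) now yield
\begin{equation}\label{frozen}
\|\jb D^{1/2}G\|_2+\|\jb D^{-1/2}(\LL+H_0(D))G\|_2\ls\N .
\end{equation}
Since $\widehat G$ is supported in $|\eta|\le3\Lambda$,
\[
F(0)=G(0)=\frac1{8\pi^2}\int_{S^1}\int_0^{9\Lambda^2}\widehat G(\sqrt e\,\omega)\,de\,d\omega .
\]
For fixed $\omega$, the function $A(e)=H_0(\sqrt e\,\omega)$ satisfies
\[
A'(e)=\frac12\int_0^1(\omega\cdot\nabla_\eta)^2H(0,\vartheta\sqrt e\,\omega)\,d\vartheta .
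\]
By \eqref{H2} and \eqref{H3}, Lemma~\ref{lem:energy} applies to it. The Cauchy--Schwarz inequality in $\omega$ and \eqref{frozen} complete the proof. \qed

\section{Reduction to an evolution equation}\label{sec3}

The reduction in this section is of a standard kind; compare \cite{Smith,BSS}. We include it because we need it for Lipschitz metrics and in both directions.

\subsection{Rough symbols}
\begin{lemma}\label{lem:calc}
Let $a(x,\xi)$ and $a'(x,\xi)$ be symbols in at most $n$ dimensions, smooth in $\xi$ and vanishing for $\xi$ outside a ball of fixed radius.
\begin{enumerate}[(i)]
\item The operators $a(x,D/\la)$ and $a^w(x,D/\la)$ have $L^2$ norm $\ls\max_{|\gamma|\le n+1}\|\partial_\xi^\gamma a\|_\infty$.
\item If all $\xi$-derivatives of $a$ and $a'$ are bounded and Lipschitz in $x$, then
\[
a^w(x,D/\la)-a(x,D/\la)\quad\text{and}\quad a(x,D/\la)a'(x,D/\la)-(aa')(x,D/\la)
\]
are $O(\la^{-1})$. So is the commutator of $\psi(D/\la)$, $\psi\in C_0^\infty$, with a bounded Lipschitz function, which may be operator-valued.
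\end{enumerate}
\end{lemma}

\begin{proof}
Write $a(x,\xi)=\int\check a(x,v)e^{iv\cdot\xi}dv$. Then $a(x,D/\la)f(x)=\int\check a(x,v)f(x+v/\la)\,dv$. For the Weyl quantization, $\check a(x,v)$ is replaced by $\check a(x+v/(2\la),v)$. Minkowski's inequality gives (i). It also gives (ii), because a shift by $v/\la$ changes a Lipschitz coefficient by $O(|v|/\la)$.
\end{proof}

\subsection{The first-order operator}
There is $c_1=c_1(n,k)\in(0,1)$ such that any unit vectors $\omega_1,\dots,\omega_k\in\R^n$ admit a unit vector $\ell$ with $|\ell\cdot\omega_j|\ge c_1$ for all $j$. Indeed, $k$ sufficiently thin bands cannot cover the sphere. Put $\kappa=c_1^2/4$ and
\[
\Gamma=\{(\tau,\xi)\in\R\times\R^d:\ \kappa\le\tau\le2,\ |\xi|\le1-\kappa\}.
\]
If a unit vector $\omega$ has first coordinate at least $c_1$, then $B(\omega,\kappa)\subset\Gamma$.

Fix a smooth function $q_*(\xi)$ that equals $-\sqrt{1-|\xi|^2}$ for $|\xi|\le1-\kappa/2$, has uniformly positive Hessian, and has bounded derivatives of every order $\ge2$. One can take it radial, with a positive second radial derivative that is eventually constant.

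Fix $\eps>0$, small in terms of $\kappa$ and $q_*$. Near a point of $M$, choose coordinates in which $g(0)=I$ and a small ball $B$ centered at $0$. Extend $g^{ij}$ from $3B$ to a $C^s$ matrix on $\R^n$ that is within $\eps$ of the identity. Finitely many such balls cover $M$. Put
\[
Q_\la=\la^{-2}g^{ij}(x)D_iD_j-1 .
\]
In any orthogonal coordinates $x=(t,z)$, with dual variable $\zeta=(\tau,\xi)$, we have for $|\xi|\le1-\kappa/2$
\begin{equation}\label{factor}
g^{ij}\zeta_i\zeta_j-1=g^{00}(\tau+q^+)(\tau+q^-),\qquad q^\pm(x,\xi)=\mp\sqrt{1-|\xi|^2}+O(\eps).
\end{equation}
Let $b$ be $q^+-q_*$ multiplied by a smooth cutoff in $\xi$ that equals one for $|\xi|\le1-\kappa$ and is supported in $|\xi|<1-\kappa/2$. Each $\partial_\xi^\gamma b$ is $O_\gamma(\eps)$ and is of class $C^s$ in $x$, uniformly in $\xi$. Define
\[
q=q_*+b,\qquad P_\la(t)=\la q^w(t,z,D_z/\la),\qquad\|U\|_{\X_\la}=\|U\|_2+\|(D_t+P_\la)U\|_2 ,
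\]
where the norms are taken over $\R^n$. Since $P_\la(t)$ is self-adjoint,
\begin{equation}\label{en}
\sup_t\|U(t)\|_{L^2_z}^2\le2\|U\|_2\|U\|_{\X_\la}.
\end{equation}
Since $b$ is Lipschitz, Lemma~\ref{lem:calc}(i) gives
\begin{equation}\label{transl}
\|U(\cdot-x_0)\|_{\X_\la}\ls(1+\la|x_0|)\|U\|_{\X_\la}.
\end{equation}

\begin{lemma}\label{lem:equiv}
If $\supp\widehat U\subset\la\Gamma$, then $\|U\|_{\X_\la}\ls\|U\|_2+\la\|Q_\la U\|_2$. If $\supp\widehat U\subset\{|\tau|\le4\la,\ |\xi|\le\la/2\}$, then $\la\|Q_\la U\|_2\ls\|U\|_{\X_\la}$.
\end{lemma}

\begin{proof}
In left quantization, all symbols may be cut off to a small neighborhood of $\la^{-1}\supp\widehat U$. Near $\Gamma$ the factor $g^{00}(\tau+q^-)$ in \eqref{factor} is bounded below. For the first claim, compose $Q_\la$ on the left with the quantization of its reciprocal. For the second, compose $\la^{-1}(D_t+P_\la)$ with the quantization of the factor itself. By Lemma~\ref{lem:calc}(ii), the errors are $O(\la^{-1})$.
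\end{proof}

\subsection{Decomposition of a cluster}
For $u\in\Dom\Delta=H^2(M)$, write
\[
\|u\|_{(\la)}=\|u\|_2+\la^{-1}\|(\Delta+\la^2)u\|_2 .
\]
Elliptic regularity for Lipschitz coefficients \cite[Theorem 8.8]{GT} gives $\|u\|_{H^j}\ls\la^j\|u\|_{(\la)}$ for $j\le2$.

Fix $\psi\in C_0^\infty(3B)$ equal to one on $2B$. Fix finitely many cutoffs $\psi_\iota\in C_0^\infty(B(\omega_\iota,\kappa))$, $\iota\ge1$, with $|\omega_\iota|=1$ and $\sum\psi_\iota=1$ near the unit sphere. These depend only on $n$ and $\kappa$. Put
\[
U^\iota=\psi_\iota(D/\la)(\psi u),\qquad U^0=\psi u-\sum_{\iota\ge1}U^\iota .
\]

\begin{lemma}\label{lem:dec}
For $\iota\ge1$ we have $\|U^\iota\|_2\ls\|u\|_2$ and $\la\|Q_\la U^\iota\|_2\ls\|u\|_{(\la)}$. Moreover $\|U^0\|_2\ls\la^{-1}\|u\|_{(\la)}$. If $S\subset B$ has diameter $O(r)$, then
\begin{equation}\label{ball}
\|u\|_{L^2(S)}^2\ls r\|u\|_2\|u\|_{(\la)}+\la^{-2}\|u\|_{(\la)}^2 .
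\end{equation}
\end{lemma}

\begin{proof}
The lower-order coefficients of $\Delta$ are bounded, so $\la\|Q_\la(\psi u)\|_2\ls\|u\|_{(\la)}$. Commuting $\psi_\iota(D/\la)$ with $g^{ij}$ gives the same bound for every $U^\iota$, including $\iota=0$. The frequencies of $U^0$ stay away from the sphere of radius $\la$. Hence
\[
\|Q_\la U^0\|_2\ge(c-C\eps)\|\jb{D/\la}^2U^0\|_2\gs\|U^0\|_2 .
\]
For \eqref{ball}, take $\omega_\iota$ as the $t$-direction and apply Lemma~\ref{lem:equiv} and \eqref{en} to $U^\iota$.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $\|f_j\|_2=1$, and let $\Phi_\la(x)=\la^ne^{-c\la|x|}$ with $c>0$ small. On $B$, the function $\prod_j|\chi_{\la_j}f_j|$ is bounded by a sum of $O(1)$ products $\prod_jw_j$, where $w_j=\Phi_{\la_j}*|U_j|$. For each product there are orthogonal coordinates $(t,z)$ in which every $U_j$ is of one of two types:
\begin{enumerate}[(a)]
\item $\|U_j\|_2\ls\la_j^{-1}$;
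\item $U_j$ is a Schwartz function, $\supp\widehat U_j\subset\la_j\Gamma$, and $\|U_j\|_{\X_{\la_j}}\ls1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Drop the index $j$ and put $u=(1-\Delta/\la^2)^n\chi_\la f$. The decay of $\chi$ gives $\|u\|_{(\la)}\ls1$. We have
\[
\chi_\la f=\frac1{(n-1)!}\int_0^\infty e^{-\sigma}\sigma^{n-1}e^{\sigma\Delta/\la^2}u\,d\sigma .
\]
The heat kernel at time $t$ is at most $C\max\{1,t^{-n/2}\}e^{-c\,d_g(x,y)^2/t}$, as for any uniformly elliptic operator in divergence form \cite{Davies}. The kernel of the operator above is therefore $O(\la^ne^{-c\la d_g(x,y)})$. On $B$ this gives
\[
|\chi_\la f|\ls\Phi_\la*|\psi u|+\la^ne^{-c\la}\ls\Phi_\la*\big(|\psi u|+\la^{-1}\mathbf 1_{2B}\big).
\]
Decompose $\psi u$ by Lemma~\ref{lem:dec} and expand the product. The functions $U^0$ and $\la^{-1}\mathbf 1_{2B}$ are of type (a).

In each term of the expansion at most $k$ directions $\omega_\iota$ occur. Choose $\ell$ with $|\ell\cdot\omega_\iota|\ge c_1$ for all of them, and make it the $t$-direction. If $\ell\cdot\omega_\iota<0$, replace the corresponding function by its complex conjugate. Lemma~\ref{lem:equiv} shows that these functions are then of type (b).
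\end{proof}

For type (a), Young's inequality gives
\begin{equation}\label{typea}
\|w_j\|_{\alpha,\beta}\ls\la_j^{\frac{d-1}2-\alpha-d\beta},\qquad0\le\alpha,\beta\le\tfrac12 .
\end{equation}

\section{Log-free bilinear estimates}\label{sec4}

In this section $n=3$ and $1\le s\le2$.

\begin{proposition}\label{prop:bil}
Let $1\le\la\le\mu$. If $U$ and $V$ are Schwartz functions with Fourier supports in $\la\Gamma$ and $\mu\Gamma$, then
\[
\|UV\|_{L^2(\R^3)}\ls\la^{\frac2{2+s}}\|U\|_{\X_\la}\|V\|_{\X_\mu}.
\]
\end{proposition}

\begin{proof}
Put $\nu=\la+\mu$, $\theta_1=\mu/\nu$, $\theta_2=\la/\nu$ and $m=\la\mu/\nu$. Thus $\la\theta_1=\mu\theta_2=m\in[\la/2,\la]$. If $m<1$, Bernstein's inequality gives the claim. Otherwise set
\begin{equation}\label{scales}
h=m^{-\frac2{2+s}},\qquad T=mh^2,\qquad\Lambda=mh,\qquad\text{so that}\quad h,T\le1\le\Lambda,\quad Tmh^s=1 .
\end{equation}

\emph{Step 1: smoothing.} For $i=1,2$, let $b_i$ be the convolution of $b$ in $z$ with an even mollifier at scale $\theta_ih$. Put $q_i=q_*+b_i$. The following bounds also hold for all $\xi$-derivatives:
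\begin{equation}\label{moll}
\begin{gathered}
|b_i|\ls\eps,\qquad|\nabla_zb_i|\ls1,\qquad|\partial_z^\gamma b_i|\ls(\theta_ih)^{s-|\gamma|}\quad(|\gamma|\ge2),\\
|b-b_i|\ls(\theta_ih)^s,\qquad|\nabla_z(b_1-b_2)|\ls h^{s-1}.
\end{gathered}
\end{equation}
Let $\widetilde P_\la=\la q_1^w(t,z,D_z/\la)$ and $\widetilde P_\mu=\mu q_2^w(t,z,D_z/\mu)$. Since $s\ge1$,
\begin{equation}\label{key}
T\la(\theta_1h)^s+T\mu(\theta_2h)^s\le2Tmh^s=2 .
\end{equation}
By Lemma~\ref{lem:calc}(i), both $T(P_\la-\widetilde P_\la)$ and $T(P_\mu-\widetilde P_\mu)$ are $O(1)$.

\emph{Step 2: center-of-mass coordinates.} Write $z=Z+\theta_1hy$ and $z'=Z-\theta_2hy$, so that $dz\,dz'=h^2\,dZ\,dy$. Let
\[
F(y)(t,Z)=U(t,z)V(t,z'),\qquad\HH=L^2(\R_t\times\R^2_Z).
\]
Then $F(0)=UV$. Denote the variables dual to $z,z',Z,y$ by $\zeta,\zeta',\nu\Xi,\eta$. They are related by
\[
\frac\zeta\la=\Xi+\frac\eta{h\la},\qquad\frac{\zeta'}\mu=\Xi-\frac\eta{h\mu},\qquad\eta=h(\theta_1\zeta-\theta_2\zeta').
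\]
In particular, $\widehat F$ is supported in $|\eta|\le2\Lambda$.

The Weyl quantization is covariant under linear changes of variables. With $\widetilde P_\la$ acting in $z$ and $\widetilde P_\mu$ in $z'$, we obtain
\[
T(D_t+\widetilde P_\la+\widetilde P_\mu)=\LL+H^w,\qquad\LL=T\big(D_t+\nu q_*(D_Z/\nu)\big),
\]
where
\[
H(y,\eta)=T\Op\Big[\la q_1\Big(t,Z+\theta_1hy,\Xi+\frac\eta{h\la}\Big)+\mu q_2\Big(t,Z-\theta_2hy,\Xi-\frac\eta{h\mu}\Big)-\nu q_*(\Xi)\Big].
\]
Here $\Op$ is the Weyl quantization in $Z$, with $\Xi$ standing for $D_Z/\nu$. The three terms containing $q_*$ form a Fourier multiplier in $Z$. It is bounded for each $\eta$, because its Taylor terms of order zero and one in $\eta$ cancel. Thus $H(y,\eta)$ is bounded and self-adjoint on $\HH$.

\emph{Step 3: the hypotheses of Theorem~\ref{thm:trace}.} We use \eqref{moll} and Lemma~\ref{lem:calc}(i). A $y$-derivative produces a factor $\theta_ih$. An $\eta$-derivative produces a factor $(h\la)^{-1}$ or $(h\mu)^{-1}$, and both are at most $\Lambda^{-1}\le1$.

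Since $T/(h^2\la)=\theta_1$, $T/(h^2\mu)=\theta_2$ and $\theta_1+\theta_2=1$,
\[
(\omega\cdot\nabla_\eta)^2H=\theta_1\Op[(\omega\cdot\nabla_\xi)^2q_1]+\theta_2\Op[(\omega\cdot\nabla_\xi)^2q_2]\ge c-C\eps ,
\]
where $q_1,q_2$ have the same arguments as above. This proves \eqref{H2}. Further $\eta$-derivatives give $\|\partial_\eta^\gamma H\|\ls\Lambda^{2-|\gamma|}$ for $|\gamma|\ge2$, which includes \eqref{H3}.

A derivative containing exactly one $\partial_y$ and at least one $\partial_\eta$ is $O(T)$. A derivative containing at least two $\partial_y$ is $O(1)$ by \eqref{key}. At the origin the leading terms cancel:
\begin{align*}
\nabla_yH(0,0)&=Tmh\Op[\nabla_z(b_1-b_2)]=O(Tmh^s)=O(1),\\
\nabla_\eta H(0,0)&=Th^{-1}\Op[\nabla_\xi(b_1-b_2)]=O(Th^{s-1})=O(1).
\end{align*}
This proves \eqref{H1}.

\emph{Step 4: conclusion.} By Step 1, the Leibniz rule and \eqref{en},
\[
\|F\|_2+\|(\LL+H^w)F\|_2\ls h^{-1}\|U\|_{\X_\la}\|V\|_{\X_\mu}.
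\]
Theorem~\ref{thm:trace} gives the same bound for $\|UV\|_2$, and $h^{-1}\le\la^{2/(2+s)}$.
\end{proof}

\begin{proof}[Proof of \eqref{bil}]
We show that the functions in Proposition~\ref{prop:normal} satisfy
\begin{equation}\label{ww}
\|w_iw_j\|_2\ls\la_i^{\frac2{2+s}},\qquad i<j .
\end{equation}
If both are of type (b), this follows from Minkowski's inequality, Proposition~\ref{prop:bil} and \eqref{transl}. If $U_i$ is of type (a), then $\|w_i\|_\infty\ls\la_i^{1/2}$ by \eqref{typea}, while $\|w_j\|_2\ls1$. In the remaining case, $\|w_i\|_\infty\ls\la_i$ by \eqref{en} and Bernstein's inequality in $z$, while $\|w_j\|_2\ls\la_j^{-1}$. This proves \eqref{ww}, and \eqref{bil} is the case $k=2$.
\end{proof}

\section{Proof of the multilinear estimates}\label{sec5}

On a bounded box, H\"older's inequality gives, for every $0<p\le\infty$,
\begin{equation}\label{holder}
\Big\|\prod_jw_j\Big\|_p\ls\prod_j\|w_j\|_{\alpha_j,\beta_j}\qquad\text{if}\quad\sum_j\alpha_j\le\frac1p,\quad\sum_j\beta_j\le\frac1p .
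\end{equation}
Finite decompositions cost only a constant, also when $p<1$.

\subsection{Strichartz estimates}
We use the theorem of Keel--Tao \cite{KT} in the following rescaled form. Suppose that operators $\mathcal U(t):L^2\to L^2(\R^d)$ satisfy
\begin{equation}\label{disp}
\|\mathcal U(t)\|_{2\to2}\ls1,\qquad\|\mathcal U(t)\mathcal U(t')^*\|_{1\to\infty}\ls\la^d(1+\la|t-t'|)^{-d/2}.
\end{equation}
Then
\begin{equation}\label{kt}
\|\mathcal U(t)f\|_{\alpha,\beta}\ls\la^{\frac d2-\alpha-d\beta}\|f\|_2,\qquad(\alpha,\beta)\in\A,\quad(\alpha,\beta,d)\ne(\tfrac12,0,2).
\end{equation}
By interpolation, the constant is uniform on $\A$ if $d\ne2$, and uniform away from $(\frac12,0)$ if $d=2$.

The next estimate is known \cite{KoT,Smith}. We derive the form that we need.

\begin{proposition}\label{prop:str}
Let $s=2$ and let $(\alpha,\beta)$ be as in \eqref{kt}. On every unit time interval, the functions in Proposition~\ref{prop:normal} satisfy $\|w_j\|_{\alpha,\beta}\ls\la_j^{d/2-\alpha-d\beta}$.
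\end{proposition}

\begin{proof}
By \eqref{typea} and Minkowski's inequality, it suffices to bound a function $U$ of type (b), with frequency $\la$. Mollify $b$ in $z$ at scale $\la^{-1/2}$, and call the resulting symbol $\tilde q$. This changes $P_\la$ by $O(1)$. Let $S(t,t')$ be the unitary propagator of the new operator, and take $\psi\in C_0^\infty$ equal to one on the unit ball. By Duhamel's formula and \eqref{en}, it is enough to verify \eqref{disp} for $\mathcal U(t)=\psi(D_z/\la)S(t,t_0)$ on time intervals of a small fixed length.

Let $\sigma=t-t'\ge0$. If $\sigma\le1/\la$, use Bernstein's inequality. Otherwise rescale to unit time. The symbol becomes
\[
a(\vartheta,y,\eta)=\sigma\la\,\tilde q\big(t'+\sigma\vartheta,(\sigma/\la)^{1/2}y,(\sigma\la)^{-1/2}\eta\big),\qquad0\le\vartheta\le1 .
\]
All its $(y,\eta)$-derivatives of order $\ge2$ are bounded. For such real symbols, the time-one propagator $S_1$ and Hamilton flow $\mathcal F$ satisfy
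\[
|\langle S_1\varphi_X,\varphi_{X'}\rangle|\ls_N\jb{X'-\mathcal F(X)}^{-N};
\]
see \cite{KoT} and \cite[Theorem 1]{MMT}. Let $Y(y,\eta)$ be the position component of $\mathcal F(y,\eta)$. Since $W^*W=I$, the kernel of $S_1$ at $(v,v')$ is at most
\[
C\iint\jb{v-Y(y,\eta)}^{-N}\jb{v'-y}^{-N}\,dy\,d\eta .
\]
We have $a_{yy},a_{y\eta}=O(\sigma)$ and $a_{\eta\eta}\ge c$. The variational equations give $\partial_\eta Y=\int_0^1a_{\eta\eta}\,d\vartheta+O(\sigma)$. For small $\sigma$, the map $\eta\mapsto Y$ is therefore injective with Jacobian $\gs1$, and the kernel is bounded. Undoing the scaling gives $\|S(t,t')\|_{1\to\infty}\ls(\la/\sigma)^{d/2}$.
\end{proof}

\subsection{The minimizer for $n=2,3$}\label{sec:min}
Let $d\le2$, and put $e_j=2\beta_j$ and $e_j'=2\beta_j+4\alpha_j/d$. Then $(\alpha_j,\beta_j)\in\A$ means $0\le e_j\le e_j'\le1$, and
\[
\tfrac d2-\alpha_j-d\beta_j=\tfrac d4(1-e_j)+\tfrac d4(1-e_j').
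\]
The constraints in \eqref{E0} imply $\sum e_j\le2/p$ and $\sum e_j'\le(2+4/d)/p$. Under these two conditions, it is best to fill the largest indices first:
\begin{equation}\label{greedy}
e_j=\big|(k-j,k-j+1]\cap(0,\tfrac2p]\big|,\qquad e_j'=\big|(k-j,k-j+1]\cap(0,\tfrac{2+4/d}p]\big| .
\end{equation}
This choice satisfies the constraints in \eqref{E0}, so it is a minimizer. This proves \eqref{explicit}.

When $n=3$, the pair $(\alpha_j,\beta_j)$ given by \eqref{greedy} is the forbidden pair $(\frac12,0)$ exactly for $j\in J$.

\subsection{Spectral clusters}
We prove \eqref{multi} by estimating the products in Proposition~\ref{prop:normal}. If $n\ne3$, apply \eqref{holder} and Proposition~\ref{prop:str} with a minimizer of \eqref{E0}.

Let $n=3$ and use \eqref{greedy}. Since $\sum\alpha_j\le1/p$, the set $J$ has at most $\lfloor2/p\rfloor$ elements. If $J$ is nonempty, the largest $\lfloor2/p\rfloor$ indices carry the pair $(0,\frac12)$. Match each $j\in J$ with a different one of these indices, say $j'>j$. In \eqref{holder}, treat $w_jw_{j'}$ as a single factor with the pair $(\frac12,\frac12)$. By \eqref{ww} its norm is $O(\la_j^{1/2})$, which is the contribution of $j$ and $j'$ to $\E_0$. Proposition~\ref{prop:str} bounds the other factors. \qed

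\subsection{Oscillatory integrals}
By \cite[Lemma 8.1 and the proof of Proposition 8.2]{GZZ}, after a finite decomposition there are orthogonal coordinates $(t,z)$, common to all factors, in which each $\mathcal U(t)f=T^{(j)}_{\la}f(t,\cdot)$ satisfies \eqref{disp}. If $n\ne3$ or $J$ is empty, the bound in Theorem~\ref{thm3} follows from \eqref{holder} and \eqref{kt}.

Let $n=3$ and $J\ne\emptyset$. For $0<\delta\le1/4$ we claim that
\begin{equation}\label{near}
\|T_\la f\|_{\frac12-\delta,0}\ls\delta^{-1/2}\la^{\frac12+\delta}\|f\|_2,\qquad\|T_\la f\|_{\frac12-\delta,\delta}\ls\delta^{-1/2}\la^{\frac12-\delta}\|f\|_2 .
\end{equation}
Both bounds follow from $TT^*$ and \eqref{disp}. For the first, use Young's inequality: the norm of $\la^2(1+\la|t|)^{-1}$ in $L^{1/(1-2\delta)}$ is $O(\delta^{-1}\la^{1+2\delta})$. For the second, interpolation in \eqref{disp} gives the time kernel $(\la/|t|)^{1-2\delta}$. The corresponding Hardy--Littlewood--Sobolev constant is $O(\delta^{-1})$ \cite{Lieb}.

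Start from \eqref{greedy}. For $j\in J$ put
\[
M_j=\min\{\la_j/\la_-,\la_+/\la_j\},\qquad\delta_j=c/(1+\log M_j).
\]
If $M_j=\la_+/\la_j$, replace the $j$th pair by $(\frac12-\delta_j,\delta_j)$ and add $(\delta_j,-\delta_j)$ to the pair with index $j_+$. Otherwise replace it by $(\frac12-\delta_j,0)$ and, if $j_-\ge1$, add $(\delta_j,0)$ to the pair with index $j_-$.

Initially $\beta_{j_+}>0$, and $\alpha_{j_-}+\beta_{j_-}<\frac12$ if $j_-\ge1$. For small $c=c(k,p)$ these two pairs therefore stay in $\A$ and away from $(\frac12,0)$. The sums in \eqref{holder} do not increase. Each modification multiplies the product in \eqref{E0} by $M_j^{\delta_j}\ls1$. Now \eqref{kt} and \eqref{near} give the bound $\E_0\prod_{j\in J}\delta_j^{-1/2}$, which is \eqref{logs}. \qed

\section{Model examples on an arbitrary manifold}\label{sec6}

\subsection{The packet profile}
For $\nu\ge1$ and $0<L,\rho\le1$, define
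\[
A_\nu(L,\rho)=\min_{(\alpha,\beta)\in\A}\nu^{\frac d2-\alpha-d\beta}L^{-\alpha}\rho^{-d\beta}.
\]
We shall show that a normalized cluster of frequency $\nu$ can have this size on a tube of length $L$ and radius $\rho$. The logarithm of \eqref{E0} is a linear program. Use $-\log L$ and $-d\log\rho$ as the multipliers of its two sum constraints. Linear programming duality gives
\begin{equation}\label{dual}
\E_0=\max_{0<L,\rho\le1}(L\rho^d)^{1/p}\prod_{j=1}^kA_{\la_j}(L,\rho).
\end{equation}

\begin{lemma}\label{lem:profile}
There is $r\in[1/\nu,1]$ such that, with $w=(r/\nu)^{1/2}$,
\[
A_\nu(L,\rho)\le\max\{w,\rho\}^{-d/2}\min\{1,r/L\}^{1/2}.
\]
\end{lemma}

\begin{proof}
If $L\le1/\nu$, take $r=1/\nu$ and test with the pairs $(0,0)$ and $(0,\frac12)$. Suppose that $L>1/\nu$. If $\rho\ge(L/\nu)^{1/2}$, take $r=L$ and the pair $(0,\frac12)$. If $\rho<(L/\nu)^{1/2}$ and $d\le2$, take $r=L$ and the pair $(\frac d4,0)$.

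In the remaining case, take $w=\max\{\rho,1/\nu\}$ and $r=\nu w^2\le L$. The right side is $(\nu/L)^{1/2}w^{-(d-2)/2}$. This is the value at $(\frac12,\frac{d-2}{2d})$ if $w=\rho$, and at $(\frac12,0)$ if $w=1/\nu$.
\end{proof}

\subsection{Envelopes}
Let $s=2$, and fix one ball $B$ and one symbol $q$ from Section~\ref{sec3}. The Hamilton field of $q$ is Lipschitz. Let $(z(t,y),\xi(t,y))$ solve
\[
\dot z=\nabla_\xi q,\qquad\dot\xi=-\nabla_zq,\qquad z(0)=y,\quad\xi(0)=0 .
\]
On a small cube $\mathcal D=[0,c_2]^n$ we have $|\xi(t,y)|\le1/4$, and $\Psi(t,y)=(t,z(t,y))$ is a bi-Lipschitz map into $B$. The \emph{$(L,\rho)$-grid} is the partition of $\mathcal D$ obtained by cutting the $t$-side into $\lceil1/L\rceil$ equal parts and each $y$-side into $\lceil1/\rho\rceil$ equal parts.

\begin{lemma}[Envelope]\label{lem:env}
There are $\delta,c\in(0,1)$ and $C_0\ge K\ge1$ with the following property. Let $\nu\ge K$, $K/\nu\le r\le1$ and $w=(r/\nu)^{1/2}$. For each cell $\Theta$ of the $(\delta r,w)$-grid there is a function $u_\Theta$, with spectrum in $[\nu-C_0,\nu+C_0]$ and $\|u_\Theta\|_2\ls1$, such that
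\[
|u_\Theta\circ\Psi|\ge cw^{-d/2}
\]
on $\Theta$, outside a set of measure $|\Theta|/(2k)$.
\end{lemma}

\begin{proof}
The implicit constants in this proof do not depend on $\delta,K,C_0$.

\emph{Step 1: a packet.} Fix $(t_0,y_0)\in\Theta$, and let $(z(t),\xi(t))$ be the trajectory with $y=y_0$. Let $\dot\theta=\xi\cdot\dot z-q$ along it, and put
\[
G(t,z)=w^{-d/2}\exp\Big(i\nu\theta(t)+i\nu\xi(t)\cdot(z-z(t))-\frac{|z-z(t)|^2}{w^2}\Big).
\]
Then $|G|\ge2cw^{-d/2}$ on $\Psi(\Theta)$ for a fixed $c>0$.

By Lemma~\ref{lem:calc}, $P_\nu$ differs by $O(1)$ from the left quantization of $\nu q$. Hamilton's equations show that $D_tG$ cancels the contribution of the first-order Taylor polynomial of $\nu q$ at $(z(t),\xi(t))$. Use the variables $v=(z-z(t))/w$ and $\eta=\nu w(\xi-\xi(t))$. Since $q\in C^{1,1}$ and $\nu w^2=r\le1$, the Taylor remainder and all its $\eta$-derivatives are $O(r^{-1}\jb v^2\jb\eta^2)$. Apply its quantization to the Gaussian and integrate by parts in $\eta$. This gives
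\[
\|(D_t+P_\nu)G(t)\|_{L^2_z}\ls r^{-1}.
\]
Let $U$ solve $(D_t+P_\nu)U=0$ with $U(t_0)=G(t_0)$. By Duhamel's formula, $\|U(t)-G(t)\|_{L^2_z}\ls\delta$ for the times $t$ that occur in $\Theta$.

\emph{Step 2: a quasimode.} Put $U_1=\psi_0(t)\psi_1(D_z/\nu)U$. Here $\psi_0\in C_0^\infty$ equals one on $[0,c_2]$, and $\psi_1\in C_0^\infty(B(0,\frac12))$ equals one on $B(0,\frac13)$. Lemma~\ref{lem:calc} gives $\|U_1\|_{\X_\nu}\ls1$. Since $\|(1-\psi_1(D_z/\nu))G(t)\|_{L^2_z}\ls(\nu w)^{-1}\le K^{-1/2}$, we have
\[
\|U_1-G\|_{L^2(\Psi(\Theta))}^2\ls\delta r(\delta^2+K^{-1}).
\]
Next put $U_2=\psi_2(D_t/\nu)U_1$, where $\psi_2\in C_0^\infty((-4,4))$ equals one on $[-3,3]$. Let $U'=U_1-U_2$. As $b$ is Lipschitz in $t$, both $U_2$ and $U'$ have $\X_\nu$ norm $O(1)$. Their Fourier supports give $\|D_tU'\|_2\ge3\nu\|U'\|_2$ and $\|P_\nu U'\|_2\le2\nu\|U'\|_2$. Hence $\|U'\|_2\ls\nu^{-1}$.

Let $u=\psi U_2$, with $\psi$ as in Lemma~\ref{lem:dec}. By Lemma~\ref{lem:equiv}, $\|u\|_{(\nu)}\ls1$.

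\emph{Step 3: a cluster.} Let $u_\Theta$ be the spectral projection of $u$ to $[\nu-C_0,\nu+C_0]$. The spectral theorem gives $\|u-u_\Theta\|_2\ls C_0^{-1}$ and $\|u-u_\Theta\|_{(\nu)}\ls1$. Since $w\le r$, the set $\Psi(\Theta)$ has diameter $O(r)$. By \eqref{ball} and Step 2,
\[
\|u_\Theta-G\|_{L^2(\Psi(\Theta))}^2\ls\delta r(\delta^2+K^{-1})+rC_0^{-1}+\nu^{-2}.
\]
Here $\nu^{-2}\le rK^{-2}$, while $w^{-d}|\Theta|\approx\delta r$. Choose $\delta$ small, and then $K$ and $C_0$ large. Chebyshev's inequality completes the proof.
\end{proof}

\section{Proof of the sharpness}\label{sec7}

\subsection{Spectral clusters}\label{sec:random}
Let $(L,\rho)$ attain the maximum in \eqref{dual}. If $\la_j<K$, take $u_j$ constant. Its spectrum lies in $[\la_j-C_0,\la_j+C_0]$, and $A_{\la_j}\le K^{d/2}$. For the other indices, choose $r_j$ and $w_j$ by Lemma~\ref{lem:profile}. At the cost of a constant we may assume that $r_j\ge K/\la_j$.

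For each of these indices, apply Lemma~\ref{lem:env} to all cells $\Theta$ of the $(\delta r_j,w_j)$-grid, obtaining functions $u_{j,\Theta}$. Let $\mathcal G\subset\mathcal D$ be the complement of all the exceptional sets. Then $|\mathcal G|\ge|\mathcal D|/2$, so some cell $E$ of the $(L,\rho)$-grid satisfies $|E\cap\mathcal G|\ge|E|/2$. The number of cells of the $j$th grid that meet $E$ is
\[
N_j\ls\max\{1,L/r_j\}\max\{1,\rho/w_j\}^d .
\]
With independent random signs, put
\[
u_j=N_j^{-1/2}\sum_{\Theta\cap E\ne\emptyset}\pm u_{j,\Theta}.
\]
The expectation of $\|u_j\|_2^2$ is $O(1)$. For a fixed large $C$, all the norms $\|u_j\|_2$ are thus at most $C$, outside an event of probability $2^{-k-1}$.

Fix $x\in E\cap\mathcal G$. Condition on all signs except that of the cell containing $x$, and use $\max_\pm|a\pm a'|\ge|a'|$. With probability at least $1/2$,
\[
|u_j(\Psi(x))|\ge cN_j^{-1/2}w_j^{-d/2}\gs A_{\la_j}(L,\rho).
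\]
By independence, this holds for all $j$ with probability at least $2^{-k}$. Fubini's theorem gives a choice of signs for which all $\|u_j\|_2\le C$ and these lower bounds hold on a subset of $E$ of measure at least $2^{-k-2}|E|$. Therefore
\[
\Big\|\prod_ju_j\Big\|_{L^p(M)}\gs(L\rho^d)^{1/p}\prod_jA_{\la_j}(L,\rho)=\E_0 .
\]
If $|\chi|$ is bounded below on $[-C_0,C_0]$, then $u_j=\chi_{\la_j}f_j$ with $\|f_j\|_2\ls1$. This proves the lower bound in Theorem~\ref{thm2}.

\subsection{Oscillatory integrals}
Take an amplitude equal to one near the origin. For $n\ne3$, let $\phi=z\cdot\xi+t|\xi|^2$. Let $\Theta$ be a cell of the $(r,w)$-grid in a small cube, where $1/\nu\le r\le1$ and $w=(r/\nu)^{1/2}$. Fix $x_0\in\Theta$, and let $f_\Theta$ be the $L^2$ normalization of
\[
e^{-i\nu\phi(x_0,\xi)}\mathbf 1_{\{|\xi|\le c/(\nu w)\}} .
\]
For $x\in\Theta$, the phase in $T_\nu f_\Theta(x)$ is $O(c)$. Hence $|T_\nu f_\Theta|\gs w^{-d/2}$ on $\Theta$. The argument of Section~\ref{sec:random}, with $\Psi$ the identity, gives the lower bound $\E_0$.

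For $n=3$, let $\phi=z\cdot\xi+t\xi_1\xi_2$, as in \cite[Section 2]{GZZ}. Given $\nu,L,\rho$, put
\[
R=\min\{1,(\nu\rho)^{-1}\},\qquad\Omega=\{\xi\in[0,R]^2:\ \nu L\xi_1\xi_2\le1\}.
\]
Let $f$ be the normalized indicator of $c\Omega$. On the box $|t|\le cL$, $|z|\le c\rho$, the phase $\nu\phi$ is small, so $|T_\nu f|\gs\nu|\Omega|^{1/2}$. The area of $\Omega$ is $R^2$ if $\nu LR^2\le1$, and $(\nu L)^{-1}(1+\log(\nu LR^2))$ otherwise. Since $A_\nu(L,\rho)=\min\{\nu,\rho^{-1},(\nu/L)^{1/2}\}$, we obtain on this box
\begin{equation}\label{hyp}
|T_\nu f|\gs A_\nu(L,\rho)\Big(1+\log_+\min\Big\{\nu L,\frac L{\nu\rho^2}\Big\}\Big)^{1/2}.
\end{equation}
If $J$ is empty, \eqref{hyp} and \eqref{dual} give the lower bound $\E_0$.

Otherwise choose $L=\la_-^{-1}$ and $\rho=(\la_-\la_+)^{-1/2}$. For $\nu=\la_j$ with $j\in J$, the logarithm in \eqref{hyp} is the one in \eqref{logs}. It remains to check that $(L,\rho)$ attains the maximum in \eqref{dual}.

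The minimum defining $A_\nu$ is attained at $(0,0)$ if $\nu\le\la_-$, at $(\frac12,0)$ if $\la_-\le\nu\le\la_+$, and at $(0,\frac12)$ if $\nu\ge\la_+$. Each pair $(\alpha_j,\beta_j)$ from \eqref{greedy} is a convex combination of vertices that are minimizing for $\nu=\la_j$. Thus
\[
\prod_jA_{\la_j}(L,\rho)=\E_0\,L^{-\sum\alpha_j}\rho^{-2\sum\beta_j}.
\]
Here $\sum\beta_j=1/p$. Also $\sum\alpha_j=1/p$ unless $j_-\le0$, in which case $L=1$. Hence $(L\rho^2)^{1/p}\prod_jA_{\la_j}=\E_0$. This completes the proof of Theorem~\ref{thm3}.

\subsection{Metrics below $C^{1,1}$}\label{sec:rough}
On $\mathbb T\times\mathbb T^d$, where $\mathbb T=\R/2\pi\mathbb Z$, consider the $C^s$ metric
\[
g=(1+V(z))^{-1}dt^2+dz^2 .
\]
Here $V=|z|^s$ near $0$, and $V$ is smooth and positive elsewhere. For a large integer $N$, put $h=N^{-2/(2+s)}$. Minimize the Dirichlet form over normalized functions $u=e^{iNt}v(z)$. By rotation invariance in $t$, the minimizer is an eigenfunction. Its eigenvalue is
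\[
\la^2=N^2+\int\big(N^2V|v|^2+|\nabla v|^2\big)\,dV_g .
\]
Testing with a bump of width $h$ shows that the integral is $O(N^2h^s+h^{-2})=O(N^2h^s)$. Hence $\la\approx N$ and $\int V|u|^2\,dV_g\ls h^s$. At least half of the mass of $u$ therefore lies in $|z|\le Ch$. H\"older's inequality gives
\[
\|u^2\|_p\gs\la^{\frac{2d}{2+s}(1-\frac1p)},\qquad p\ge1 .
\]
For $d=p=2$, this shows that \eqref{bil} is sharp.

In any dimension, take $k=2$, $\la_1=\la_2=\la$ and $p=(d+2)/d$. The choice $\alpha_j=\beta_j=1/(2p)$ in \eqref{E0} gives $\E_0\le\la^{\frac d2(1-1/p)}$. Since $2/(2+s)>1/2$ for $s<2$, the estimate \eqref{multi} fails for this metric. This completes the proofs of Theorems~\ref{thm1} and~\ref{thm2}.

\begin{thebibliography}{99}
\bibitem{BSS} M. D. Blair, H. F. Smith and C. D. Sogge, \emph{On multilinear spectral cluster estimates for manifolds with boundary}, Math. Res. Lett. 15 (2008), 419--426.
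\bibitem{BGT1} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Bilinear eigenfunction estimates and the nonlinear Schr\"odinger equation on surfaces}, Invent. Math. 159 (2005), 187--223.
\bibitem{BGT2} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Multilinear eigenfunction estimates and global existence for the three dimensional nonlinear Schr\"odinger equations}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005), 255--301.
\bibitem{CS} X. Chen and C. D. Sogge, \emph{A few endpoint geodesic restriction estimates for eigenfunctions}, Comm. Math. Phys. 329 (2014), 435--459.
\bibitem{Davies} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{GZZ} S. Gan, C. Zhang and Z. Zhu, \emph{Sharp endpoint multilinear estimates for oscillatory integrals and spectral clusters}, arXiv:2606.26550.
\bibitem{GaoZZ} X. Gao, C. Zhang and J. Zhang, \emph{Sharp $L^p$ bounds for spectral clusters on compact manifolds with boundary}, arXiv:2612.43610.
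\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{GHT} Z. Guo, X. Han and M. Tacy, \emph{$L^p$ bilinear quasimode estimates}, J. Geom. Anal. 29 (2019).
\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. 176 (1973), 227--251.
\bibitem{Kato} T. Kato, \emph{Smooth operators and commutators}, Studia Math. 31 (1968), 535--546.
\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.
\bibitem{KoT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. 58 (2005), 217--284.
\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.
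\bibitem{MMT} J. Marzuola, J. Metcalfe and D. Tataru, \emph{Wave packet parametrices for evolutions governed by PDO's with rough symbols}, Proc. Amer. Math. Soc. 136 (2008), 597--604; arXiv:math/0611252.
\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.
\bibitem{Smith} H. F. Smith, \emph{Spectral cluster estimates for $C^{1,1}$ coefficients}, Amer. J. Math. 128 (2006), 1069--1103.
\bibitem{Smith2} H. F. Smith, \emph{Sharp $L^2\to L^q$ bounds on spectral projectors for low regularity metrics}, Math. Res. Lett. 13 (2006), 967--974.
\bibitem{SS} H. F. Smith and C. D. Sogge, \emph{On Strichartz and eigenfunction estimates for low regularity metrics}, Math. Res. Lett. 1 (1994), 729--737.
\bibitem{SZ} H. F. Smith and M. Zworski, \emph{Pointwise bounds on quasimodes of semiclassical Schr\"odinger operators in dimension two}, Math. Res. Lett. 20 (2013); arXiv:1209.2721.
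\bibitem{Sogge} C. D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. 77 (1988), 123--138.
\bibitem{WZ} X. Wang and C. Zhang, \emph{Endpoint eigenfunction restriction estimates in codimension two}, arXiv:2609.18290.
\bibitem{Z} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.
\end{thebibliography}
\end{document}
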